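\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Continuum limit in the energy-subcritical range]{The continuum limit for discrete NLS with long-range interactions in the energy-subcritical range}
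\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic discrete nonlinear Schr\"odinger equation on $h\Z$ with a general interaction kernel decaying like $n^{-1-2s}$. Kirkpatrick, Lenzmann and Staffilani proved weak convergence to a fractional NLS as $h\to0$ when $s>\frac12$. We prove strong convergence in the energy space, on every bounded time interval, in the whole energy-subcritical range $s>\frac14$. In the defocusing case this holds for all finite-energy data if $s>\frac13$. If $\frac14<s\leq\frac13$, it holds for a dense $G_\delta$ set of finite-energy data that contains $H^{3s}(\R)$. In the focusing case the same is true, with small data when $s\leq\frac12$.

The main step is global regularity for large solutions of the defocusing cubic fractional NLS on $\R$ with $\frac14<s\leq\frac13$. It rests on an interaction Morawetz estimate whose frequency cutoffs move with the solution.
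\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from a lattice with long-range interactions to a nonlocal dispersive PDE. The model case, which is used to describe charge transport along biopolymers, is
\begin{equation}\label{model}
i\frac{d}{dt}u_h(t,x_m)=h\sum_{n\neq m}\frac{u_h(t,x_m)-u_h(t,x_n)}{|x_m-x_n|^{1+2s}}\pm|u_h(t,x_m)|^2u_h(t,x_m),
\end{equation}
where $x_m=mh$, $m\in\Z$. Its formal limit as $h\to0^+$ is the fractional NLS
\begin{equation}\label{formal}
i\partial_tu=c(-\Delta)^\alpha u\pm|u|^2u
\end{equation}
with $\alpha=s$ if $s<1$. For $s\geq1$ one obtains $\alpha=1$ after renormalizing the sum. The energy space is $H^\alpha(\R)$, and \eqref{formal} is energy-subcritical exactly when $s>\frac14$.

Kirkpatrick, Lenzmann and Staffilani \cite{KLS} justified this limit, in the weak-$*$ topology of $L^\infty_tH^\alpha_x$, for a general class of kernels with $s>\frac12$. They conjectured a similar result for $\frac14\leq s\leq\frac12$; see \cite[Remark 2.3]{KLS}. Hong and Yang \cite{HY} treated the particular interaction given by a power of the discrete Laplacian. Using Strichartz estimates that are uniform in $h$, they obtained convergence in $L^2$ with a rate, for $\frac13<\alpha\leq1$, $\alpha\neq\frac12$, in the defocusing case. Later work deals with higher dimensions \cite{CA,Wa}, the torus \cite{Cho} and memory effects \cite{Gr}. For nearest-neighbor interactions, smoother data are treated in \cite{Cha} and rougher data in \cite{Ou}.

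We work with the full class of kernels of \cite{KLS} and prove convergence in the norm of $C^0([0,T];H^\alpha(\R))$ for every $T$. In the defocusing case, Theorem \ref{thm:main} gives the following.

\begin{itemize}
\item For $s>\frac13$, including the half-wave case $s=\frac12$, this convergence holds for every datum in the energy space.
\item For $\frac14<s\leq\frac13$, it holds for every datum in $H^{3s}(\R)$, of any size, and for a Baire-generic datum in the energy space.
\end{itemize}

The threshold $s=\frac13$ comes from the limiting equation. The $L^4_tL^\infty_x$ Strichartz estimate loses $\frac{1-s}{2}$ derivatives, and the energy pays for this loss with room to spare only if $s>\frac13$; see \cite{HS}, and \cite{Th} for the same threshold on the circle. For smaller $s$, global smooth solutions have been constructed for small localized data \cite{IP,SW}. Ifrim and Tataru \cite{IT1,IT4}, also with Martinez \cite{IMT}, have developed a global theory for small nonlocalized data. It requires the nonlinearity to be defocusing relative to the curvature of the dispersion relation. Since $|\xi|^{2s}$ is concave on each half-line, the $+$ sign in \eqref{formal} is the unfavorable one in that sense. Our Theorem \ref{thm:reg} gives global regularity for large data and all $s>\frac14$. To our knowledge this was open for $s\leq\frac13$.

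The proof of Theorem \ref{thm:reg} starts from conservation of momentum, which implies that the $H^{1/2}$ norm changes only through interactions of waves with different group velocities. We estimate these by an interaction Morawetz argument, in the one-dimensional form of \cite{CGT,PV} and the frequency-localized, translation-uniform form of \cite{IT1,IT4}. A fixed frequency cutoff may slice through a concentrated wave packet, and we cannot control the resulting error. We therefore let the cutoffs move so that they avoid all concentrations of $|\hat u(t)|^2$. They are placed at contact points of a convex envelope, a device familiar from the Alexandrov--Bakelman--Pucci estimate and from obstacle problems for sandpiles \cite{LP}. Conservation of mass and momentum bounds the distance that these points travel. This use of moving cutoffs is the main new idea of the paper.

\section{Formulation of the Main Result}

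We use the setting of \cite{KLS}.

\begin{defin}[Interactions of class $\mathcal K_s$]
Let $J=(J_n)_{n\geq1}$ be nonnegative. For $0<s<\infty$ we write $J\in\mathcal K_s$ if $n^{1+2s}J_n$ has a finite positive limit. We write $J\in\mathcal K_\infty$ if $n^{1+2s}J_n\to0$ for every $s$.
\end{defin}

Put $\alpha=\min\{s,1\}$. For $0<h<1$, let $\beta(h)$ equal $h^{2s}$, $h^2|\log h|$ or $h^2$ according as $s<1$, $s=1$ or $s>1$. By \cite[Lemma A.1]{KLS}, for $0\not\equiv J\in\mathcal K_s$ the limit
\begin{equation}\label{c}
c:=\lim_{h\to0^+}\frac{2}{\beta(h)}\sum_{n\geq1}J_n\big(1-\cos(nh)\big)
\end{equation}
exists in $(0,\infty)$. The discretization of a function $f$ on $\R$ is $f_h(x_m)=h^{-1}\int_{x_m}^{x_{m+1}}f$, and $p_h$ denotes piecewise linear interpolation of lattice functions. Let $\kappa\in\{1,-1\}$ and $\cN(u)=|u|^2u$. The lattice problem is
\begin{equation}\label{DNLS}
i\frac{d}{dt}u_h(x_m)=\frac1{\beta(h)}\sum_{n\neq m}J_{|n-m|}\big[u_h(x_m)-u_h(x_n)\big]+\kappa\cN(u_h(x_m)),\qquad u_h(0)=v_h.
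\end{equation}
For $v\in L^2(\R)$ it has a unique global square-summable solution, which conserves the discrete mass and energy \cite[Proposition 4.1]{KLS}. The continuum problem is
\begin{equation}\label{NLS}
i\partial_tu=c(-\Delta)^\alpha u+\kappa\cN(u),\qquad u(0)=v,
\end{equation}
with energy $\cE(u)=\frac c2\|(-\Delta)^{\alpha/2}u\|_2^2+\frac\kappa4\|u\|_4^4$. From now on $s>\frac14$.

\begin{defin}
A \emph{weak solution} is a locally bounded, weakly continuous map $t\mapsto u(t)\in H^\alpha(\R)$ that satisfies \eqref{NLS} in the sense of distributions. It is \emph{admissible} if $\cE(u(t))\leq\cE(v)$ for all $t\geq0$.
\end{defin}

Since $H^{1/4}\subset L^4$, a weak solution is locally Lipschitz with values in $H^{-\alpha}$. Hence it is continuous with values in $L^2\cap L^4$, and it conserves $\|u\|_2$. For $s\leq\frac12$, admissible solutions satisfy
\begin{equation}\label{apriori}
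\|u(t)\|_{H^s}^2\leq C\big(\|v\|_{H^s}^2+\|v\|_{H^s}^4\big).
\end{equation}
This is immediate if $\kappa=1$. If $\kappa=-1$, it holds for $\|v\|_{H^s}\leq\eps_1$, with $\eps_1$ small, by a continuity argument for $\|u(t)\|_4$. Accordingly we set
\[
\cO=\begin{cases}H^\alpha(\R)&\text{if $\kappa=1$ or $s>\frac12$},\\
\{v\in H^s(\R):\|v\|_{H^s}<\eps_0\}&\text{if $\kappa=-1$ and $s\leq\frac12$},\end{cases}
\]
where $\eps_0\in(0,\eps_1)$ is small and depends only on $J$. Our first result concerns \eqref{NLS} alone.

\begin{thm}[Global Regularity]\label{thm:reg}
Let $\frac14<s<\frac12$, $\sigma>\frac12$ and $v\in H^\sigma(\R)$. Let $u\in C^0([0,T^*);H^\sigma(\R))$ be the maximal solution of \eqref{NLS}. If $T^*<\infty$, then $\|u(t)\|_{H^s}$ is unbounded. In particular, $T^*=\infty$ for all $v\in\cO\cap H^\sigma(\R)$.
\end{thm}

The main result is the following.

\begin{thm}[Continuum Limit]\label{thm:main}
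Let $J\in\mathcal K_s$ with $\frac14<s\leq\infty$ and $J_1>0$. There is a set $\cG\subset\cO$ such that
\begin{itemize}
\item[(i)] $\cG=\cO$ if $s>\frac13$;
\item[(ii)] $\cG$ is a dense $G_\delta$ subset of $\cO$ containing $\cO\cap H^{3s}(\R)$ if $\frac14<s\leq\frac13$;
\end{itemize}
and such that the following holds for every $v\in\cG$. Problem \eqref{NLS} has exactly one global admissible solution $u$. It belongs to $C^0([0,\infty);H^\alpha(\R))$, and the solutions of \eqref{DNLS} satisfy
\begin{equation}\label{conv}
\lim_{h\to0^+}\ \sup_{0\leq t\leq T}\|p_hu_h(t)-u(t)\|_{H^\alpha}=0\qquad\text{for every }T<\infty.
\end{equation}
For any $v\in\cO$, every sequence $h_n\to0$ has a subsequence along which $p_hu_h$ converges to an admissible solution in $C^0([0,T];H^\sigma(\R))$, for all $T$ and all $\sigma<\alpha$.
\end{thm}

\begin{remark}\em
1.) Theorem \ref{thm:main} contains the main theorem of \cite{KLS}. It gives no rate, as none is assumed in the definition of $\mathcal K_s$. So it does not recover the $L^2$ rate found in \cite{HY} for powers of the discrete Laplacian.

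2.) We do not know whether one can take $\cG=\cO$ in (ii). The critical case $s=\frac14$ and higher dimensions are not treated here.
\end{remark}

\subsection*{Plan of the Paper}
Section \ref{sec:prelim} bounds, at a fixed time, the flux of mass through a given frequency. Section \ref{sec:apriori} constructs the moving cutoffs and proves Theorem \ref{thm:reg}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, without any dispersive estimate on the lattice. The appendices contain the uniqueness and stability results for weak solutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The Fourier transform is unitary, $D=-i\partial_x$, $\langle f,g\rangle=\int\bar fg$, and $\|f\|_{H^\sigma}^2=\int(1+|\xi|^{2\sigma})|\hat f|^2$ for $\sigma>0$. The \emph{spectrum} of $f$ is the support of $\hat f$. For dyadic $N\geq1$, the Littlewood--Paley projection $P_N$ has its symbol supported in $\{N/2\leq|\xi|\leq2N\}$, or in $[-2,2]$ if $N=1$.

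We fix a large power of two $K$, depending only on $s$. Let $\Lambda$ be a large dyadic parameter and put $\delta=\Lambda^{-2}$. A \emph{scale} is a dyadic number in $[\Lambda^{-1},\Lambda^{15}]$, and $\sum_\rho$ runs over all scales. We write $X\lap X'$ for $X\leq C(\log\Lambda)^CX'$. Implicit constants may depend on $s$, $K$ and the number $R\geq1$ below, but never on $\Lambda$. In this section $u$ is a function of $x$ with
\[
\|u\|_2\leq R,\qquad\|u\|_{H^{1/2}}^2\leq\Lambda,\qquad\text{and we put}\quad d\mu=|\hat u(\xi)|^2d\xi.
\]

Let $W_r(x)=r/(1+r^2x^2)$, and let $W$ be the sum of $W_r$ over dyadic $r\in[\delta,\Lambda^{15}]$. Since $W_r*W_{r'}\lesssim W_{\min\{r,r'\}}$, we have
\[
\|W\|_1\lap1,\qquad W*W\lap W,\qquad W(x)\gtrsim\min\{\Lambda^{15},|x|^{-1},\delta^{-1}x^{-2}\}.
\]
We call a symbol $\tau$ \emph{tame} if $|\check\tau|\lap W$. Products of tame symbols are tame. A sufficient condition for tameness is
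\begin{equation}\label{tame}
\|\tau\|_1\lesssim\Lambda^{15},\qquad\|\tau'\|_1\lesssim1,\qquad\|\tau''\|_1\lesssim\delta^{-1},
\end{equation}
where $\tau''$ may be a measure. Define
\[
B(f,g)=\iint W(x-y)|f(x)|^2|g(y)|^2\,dx\,dy,
\]
so that $B(f,g)\lap\|f\|_2^2\|g\|_\infty^2$. If $\tau$ is tame, then $|\tau(D)f|^2\lap W*|f|^2$. Hence, for tame $\tau_1,\tau_2$,
\begin{equation}\label{B}
B(\tau_1(D)f,g)\lap B(f,g),\qquad\|\tau_1(D)f\cdot\tau_2(D)g\|_2^2\lap B(f,g).
\end{equation}

Choose $0\leq\phi\in C_0^\infty(-1,1)$ with $\sum_{j\in\Z}\phi(\cdot-j)=1$. Put $\phi_{\rho,j}(\xi)=\phi(\xi/\rho-j)$ and $u_{\rho,j}=\phi_{\rho,j}(D)u$. We measure the interactions of separated frequencies near $\zeta\in\R$ by
\[
\Theta_\rho(\zeta)=\sum_{j,j'}B(u_{\rho,j},u_{\rho,j'}),\qquad\Theta(\zeta)=\sum_\rho\Theta_\rho(\zeta).
\]
Here $j,j'$ run over the integers within distance $25K$ of $\lfloor\zeta/\rho\rfloor$ that satisfy $|j-j'|\geq K$. Note that $\Theta_\rho$ is constant on each interval $[n\rho,(n+1)\rho)$.

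\subsection{Decomposition of the cubic term}
For $\xi\in\R^3$ put $\xi_4=\xi_1-\xi_2+\xi_3$ and $d(\xi)=\max\{|\xi_1-\xi_2|,|\xi_3-\xi_2|\}$. We use the same notation for $\mathbf j\in\Z^3$. For real $F$, symmetrization gives
\begin{equation}\label{sym}
\im\langle F(D)u,\cN(u)\rangle=\frac{i}{8\pi}\int_{\R^3}\sum_{l=1}^4(-1)^{l+1}F(\xi_l)\ \hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)}\,d\xi.
\end{equation}
The alternating sum vanishes if $F$ is affine on an interval containing $\xi_1,\dots,\xi_4$. This expresses conservation of mass and momentum.

Let $\Phi_\rho(\xi)=\sum_{d(\mathbf j)\leq2K}\prod_{l=1}^3\phi_{\rho,j_l}(\xi_l)$. This function equals $1$ if $d(\xi)\leq(2K-2)\rho$ and $0$ if $d(\xi)\geq(2K+2)\rho$. Therefore $\Phi_{2\rho}\Phi_\rho=\Phi_\rho$, and
\begin{equation}\label{whitney}
1=\Phi_{\rm rem}+\sum_\rho\Phi_{2\rho}(1-\Phi_\rho),\qquad\Phi_{\rm rem}=\Phi_{1/\Lambda}+(1-\Phi_{2\Lambda^{15}}).
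\end{equation}
The remainder is negligible:
\begin{equation}\label{rem}
\Big\|\int_{\xi_1-\xi_2+\xi_3=\xi_4}\Phi_{\rm rem}(\xi)\,|\hat u(\xi_1)\hat u(\xi_2)\hat u(\xi_3)|\,d\xi_1d\xi_2\Big\|_{L^2(d\xi_4)}\lesssim\Lambda^{-1}.
\end{equation}
Indeed, $|\xi_1-\xi_4|\lesssim\Lambda^{-1}$ on the support of $\Phi_{1/\Lambda}$, and there we use the Cauchy--Schwarz and Young inequalities. On the support of $1-\Phi_{2\Lambda^{15}}$, one of $|\xi_1|,|\xi_2|,|\xi_3|$ exceeds $\Lambda^{15}$. There the embedding $H^{1/3}\subset L^6$ gives the bound $\Lambda^{-15/6}\Lambda^{3/2}$.

Expanding both factors, we write $\Phi_{2\rho}(1-\Phi_\rho)$ as a sum of \emph{pieces}
\[
\varphi_1(\xi_1)\varphi_2(\xi_2)\varphi_3(\xi_3),\qquad\varphi_l=\phi_{\rho,j_l}\phi_{2\rho,j_l'},\qquad2K<d(\mathbf j)\leq5K,
\]
with $O(1)$ pieces for each $\mathbf j$. On the support of a piece we have $|\xi_4-\rho j_4|\leq3\rho$. We set $\varphi_4=\sum_{|j-j_4|\leq5}\phi_{\rho,j}$, which equals $1$ within distance $5\rho$ of $\rho j_4$.

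We say that the piece \emph{meets} $\zeta$ if $|\zeta-\rho j_2|\leq11K\rho$. Only $O(1)$ pieces of each scale meet a given $\zeta$. If a piece does not meet $\zeta$, then the interval with center $\rho j_2$ and radius $(10K+3)\rho$, which contains $\xi_1,\dots,\xi_4$, has distance more than $\rho$ from $\zeta$.

\begin{lemma}\label{lem:piece}
Consider a piece of scale $\rho$ that meets $\zeta$. Let each of $\tau_0,\dots,\tau_4$ be tame or identically $1$. Put $f_l=(\tau_l\varphi_l)(D)u$ and $G=\tau_0(D)[f_1\bar f_2f_3]$. Then
\[
\|Gf_4\|_1\lap\Theta_\rho(\zeta),\qquad\|G\|_2^2\lap\rho\,\mu\big(\{|\xi-\zeta|\leq25K\rho\}\big)\,\Theta_\rho(\zeta).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $|j_1-j_2|=|j_3-j_4|>2K$. All indices involved lie within $25K$ of $\lfloor\zeta/\rho\rfloor$. So \eqref{B} gives $\|f_1f_2\|_2^2+B(f_3,f_4)\lap\Theta_\rho(\zeta)$. The case $\tau_0\equiv1$ reduces to the tame case by inserting $\varphi_4$. Now
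\[
\|Gf_4\|_1\lap\int|f_1f_2|\,|f_3|\,(W*|f_4|)\lap\|f_1f_2\|_2\,B(f_3,f_4)^{1/2}.
\]
The second bound follows from $\|G\|_2\lap\|f_1f_2\|_2\|f_3\|_\infty$ and Bernstein's inequality.
\end{proof}

\subsection{Flux estimates}
In the next two lemmas, $\Theta_\rho$ is evaluated only at the endpoints of an interval. What happens in its interior plays no role.

\begin{lemma}[Flux for a ramp]\label{lem:ramp}
Let $\ell=\zeta_2-\zeta_1\geq\delta$ and $F(\xi)=(\xi-\zeta_1)_+-(\xi-\zeta_2)_+$. Then
\[
|\im\langle F(D)u,\cN(u)\rangle|\lap\ell\Lambda^{-1}+\sum_\rho\min\{\rho,\ell\}\big(\Theta_\rho(\zeta_1)+\Theta_\rho(\zeta_2)\big).
\]
\end{lemma}

\begin{proof}
Insert \eqref{whitney} into \eqref{sym}. As $|F|\leq\ell$, the remainder contributes $O(\ell\Lambda^{-1})$. Pieces that meet neither $\zeta_1$ nor $\zeta_2$ contribute zero.

For any other piece we may replace $F$ by $\tilde F=(F-F(\rho j_2))\psi$. Here $\psi$ is a bump function of width $O(\rho)$ that equals $1$ within distance $11K\rho$ of $\rho j_2$. With $\ell_\rho=\min\{\rho,\ell\}\geq\delta$ we have $\|\tilde F\|_1\lesssim\rho\ell_\rho$, $\|\tilde F'\|_1\lesssim\ell_\rho$ and $\|\tilde F''\|_1\lesssim1$. So $\tilde F/\ell_\rho$ is tame by \eqref{tame}. Lemma \ref{lem:piece} now applies to each of the four terms of the alternating sum.
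\end{proof}

Fix a smooth nondecreasing $\chi_0$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Set
\[
\chi_{\zeta_1,\zeta_2}(\xi)=\chi_0\big((\xi-\zeta_1)/\delta\big)-\chi_0\big((\xi-\zeta_2)/\delta\big).
\]

\begin{lemma}[Weighted flux for a cutoff]\label{lem:cut}
Let $r$ be a scale and $0<\zeta_2-\zeta_1\leq10r$. Put $\chi=\chi_{\zeta_1,\zeta_2}$ and $f=\chi(D)u$. Let $g\in L^2(\R)$, and let $b(x)$ be $\int_{-\infty}^x|g|^2$ or $\int_x^\infty|g|^2$. Assume that
\[
\mu\big(\{|\xi-\zeta_1|\leq300Kr\}\big)\leq m_1,\qquad\|g\|_2^2\leq m_2.
\]
Then, with $\mathcal F=\Lambda^{-1}+\Theta(\zeta_1)+\Theta(\zeta_2)$,
\[
\Big|\im\int b\,\bar f\,\chi(D)\cN(u)\,dx\Big|\lap m_2\mathcal F+\big(m_1m_2\mathcal F\,B(f,g)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The symbol $\chi$ is tame by \eqref{tame}. Since $b\bar f\cN(f)$ is real, we may replace $\chi(D)\cN(u)$ by $\chi(D)\cN(u)-\cN(f)$. This trilinear expression has the symbol $\chi(\xi_4)-\chi(\xi_1)\chi(\xi_2)\chi(\xi_3)$, into which we insert \eqref{whitney}. The remainder contributes $O(m_2\Lambda^{-1})$. On a piece that meets neither $\zeta_1$ nor $\zeta_2$, the four values of $\chi$ are all $0$ or all $1$, so the symbol vanishes.

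Consider a piece of scale $\rho$ that meets $\zeta\in\{\zeta_1,\zeta_2\}$. Its output $G$ is a difference of two functions of the type in Lemma \ref{lem:piece}. Write $f=\varphi_4(D)f+f^\flat$. By that lemma, $\varphi_4(D)f$ contributes $\lap m_2\Theta_\rho(\zeta)$.

Every point of the spectrum of $G$ is within $22r$ of every point of the support of $\chi$. Hence $f^\flat=0$ if $G\neq0$ and $\rho\geq16r$. So let $\rho\leq8r$. Then Lemma \ref{lem:piece} gives $\|G\|_2^2\lap\rho m_1\Theta_\rho(\zeta)$.

The spectrum of $\overline{f^\flat}G$ avoids $(-2\rho,2\rho)$. We may thus replace $b$ by $b^\flat=b-b*\rho\eta(\rho\,\cdot)$, where $\eta$ is a Schwartz function with integral $1$ and spectrum in $[-1,1]$. From $|b'|=|g|^2$ we get
\[
|b^\flat|\lesssim\rho^{-1}W_\rho*|g|^2\leq m_2,\qquad\text{so}\qquad|b^\flat|^2\lesssim m_2\rho^{-1}W*|g|^2.
\]
Consequently $\|b^\flat f^\flat\|_2^2\lap m_2\rho^{-1}B(f,g)$. By the Cauchy--Schwarz inequality, $f^\flat$ contributes $\lap(m_1m_2\Theta_\rho(\zeta)B(f,g))^{1/2}$. It remains to sum over the $O(\log\Lambda)$ pieces.
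\end{proof}

\section{Continuum Evolution Problem and A-Priori Bounds}\label{sec:apriori}

In this section $a=2s\in(\frac12,1)$ and $\omega(\xi)=|\xi|^a$. After rescaling $x$ we may assume $c=1$. Let $\sigma>\frac12$ and $T\leq1$, and let $u\in C^0([0,T];H^\sigma)$ solve \eqref{NLS}, with either sign. Assume that
\begin{equation}\label{RY}
\|u(t)\|_{H^s}\leq R,\qquad\|u(t)\|_{H^{1/2}}^2\leq Y\qquad(0\leq t\leq T),
\end{equation}
where $R,Y\geq1$. Constants may depend on $R$, but not on $Y$.

We call a symbol $\tau$ \emph{adapted} to a dyadic $N\geq2$ if it is supported in $\{N/2\leq|\xi|\leq2N\}$ and $|\tau^{(l)}|\lesssim N^{-l}$ for $l\leq2$. It is adapted to $1$ if it is supported in $[-2,2]$ and $|\tau|\lesssim1$.

\begin{prop}[Bilinear estimate]\label{prop:bil}
Let $\tau_1,\tau_2$ be adapted to $N$ and $M$, where $M\leq N$. Assume that their supports have distance at least $K^{-2}N$. Then, for every $\eps>0$,
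\[
\int_0^T\|\tau_1(D)u\cdot\tau_2(D)u\|_2^2\,dt\leq C_\eps(YN)^\eps\,\frac YN\,M^{1-2a}.
\]
\end{prop}

\subsection{Light frequencies}
Fix $0<\eps<1-a$. Let $\Lambda\geq Y^{2/\eps}$, and let $N_0$ be the least dyadic number $\geq\Lambda^{\eps^2}$. We apply the notation of Section \ref{sec:prelim} to $u(t)$, writing $\mu_t$ and $\Theta_\rho(t,\zeta)$. For real $N\geq1$ put $m(N)=\min\{N^{-a},YN^{\eps-1}\}$. Then
\begin{equation}\label{m}
\mu_t(\{|\xi|\geq N\})\leq R^2m(N),\qquad N^{-1}\leq m(N)\leq N^{-a},\qquad\tfrac12m(N)\leq m(2N)\leq m(N).
\end{equation}

Let $A$ be a large constant depending only on $K$ and $R$. Below, $k\geq1$ is an integer bounded in terms of $\eps$ and $a$. Constants may depend on $\eps$ and $k$. We take $\Lambda$ so large that $2^{-k}N_0\geq K^{10}$ for all $k$ that occur.

\begin{defin}
Let $|\zeta|\geq2$ and let $\rho$ be a scale. The pair $(\zeta,\rho)$ is \emph{$k$-light} at time $t$ if
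\[
\mu_t([\zeta-\ell,\zeta+\ell])\leq A^k\,\frac{m(|\zeta|)}{|\zeta|}\,\ell\qquad\text{whenever }\rho\leq\ell\leq|\zeta|/2.
\]
\end{defin}

By \eqref{m}, this is automatic if $\rho\geq K^{-5}|\zeta|$. Let $\Theta^{(k)}(t,\zeta)$ be the sum of $\Theta_\rho(t,\zeta)$ over those $\rho$ for which $(\zeta,\rho)$ is $k$-light at time $t$. Set
\[
Z_k=1+\max_{2^{-k}N_0\leq N\leq2^k\Lambda}\ \frac1{Nm(N)}\int_0^T\!\!\int_{N\leq|\zeta|\leq2N}\Theta^{(k)}(t,\zeta)\,d\zeta\,dt,
\]
with $N$ dyadic. Our aim is the recursion
\begin{equation}\label{rec}
Z_k\lap N_0+N_0^{1-2a}Z_{k+2}.
\end{equation}

Fix $k$. Consider a scale $r$ and an integer $j$ with $|j|\geq K^2$. The \emph{frequency} of $(r,j)$ is the dyadic $N$ with $N\leq r|j|<2N$. We call $(r,j)$ a \emph{box} if $2^{-k-1}N_0\leq N\leq2^{k+1}\Lambda$. A box is \emph{active} at time $t$ if $(\zeta_0,r)$ is $k$-light at time $t$ for some $\zeta_0$ with $|\zeta_0-rj|\leq26Kr$. Finally, we put $\lambda_N=A^{k+1}m(N)/N$.

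\subsection{Construction of the moving cutoffs}

\begin{lemma}[Moving endpoints]\label{lem:path}
For each box $(r,j)$ there is a partition of $[0,T]$ into $n(r,j)$ intervals with the following properties. First, summing over the boxes of a given scale $r$ and frequency $N$,
\begin{equation}\label{count}
\sum_jn(r,j)\lap(N/r)^2Z_{k+2}.
\end{equation}
Second, let $I$ be an interval of the partition, and suppose that the box is active at some time in $I$. Then there are step functions $\zeta_\pm:I\to\delta\Z$ such that
\begin{itemize}
\item[(a)] $2r\leq\pm(\zeta_\pm(t)-rj)\leq5r$, and $\Var_I\zeta_\pm\leq r$;
\item[(b)] $\mu_t([\zeta_\pm(t)-\ell,\zeta_\pm(t)+\ell])\leq6\lambda_N\ell$ for $t\in I$ and $\delta\leq\ell\leq N/8$;
\item[(c)] $\int_I\big(\Lambda^{-1}+\Theta(t,\zeta_\pm(t))\big)\,dt\leq2\lambda_Nr$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $j>0$. For $j<0$ the same argument is carried out on $[-8N,-N/8]$. Write $\lambda=\lambda_N$. In this proof $C_0$ denotes constants that depend only on $R$. By \eqref{m},
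\begin{equation}\label{total}
\mu_t([N/8,\infty))\leq C_0\lambda N/A.
\end{equation}
Let $\Gamma=\delta\Z\cap[N/8,8N]$ and
\[
U(t,\zeta)=\int(\xi-\zeta)_+\,d\mu_t(\xi),\qquad\Psi(t,\zeta)=\tfrac12\lambda\zeta^2-U(t,\zeta).
\]
These functions are $C^1$ in $t$, and $\partial_\zeta^2U=\mu_t$. Let $\Psi_*(t,\cdot)$ be the largest convex function on $[N/8,8N]$ that is $\leq\Psi(t,\cdot)$ on $\Gamma$. A \emph{contact point} is a point of $\Gamma$ where $\Psi_*=\Psi$. A \emph{gap} is an interval between consecutive contact points. The slope $q=\partial_\zeta\Psi_*$ is nondecreasing in $\zeta$ and constant on each gap. It is Lipschitz in $t$, because each value of $\Psi_*$ is a minimum of finitely many convex combinations of values of $\Psi$.

\medskip
{\bf Step 1: Contact points are light.}
Let $\zeta_*\in[N/2,4N]$ be a contact point and $\delta\leq\ell\leq N/8$. Choose $\ell'\in\delta\Z\cap[2\ell,3\ell]$. The second difference of $\Psi$ at $\zeta_*$ with step $\ell'$ is nonnegative, that is,
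\[
\int(\ell'-|\xi-\zeta_*|)_+\,d\mu_t\leq\lambda\ell'^2.
\]
It follows that
\begin{equation}\label{contact}
\mu_t([\zeta_*-\ell,\zeta_*+\ell])\leq2\lambda\ell'\leq6\lambda\ell.
\end{equation}
We use this for radii up to $N/16$ and \eqref{total} for larger radii. Since $A$ is large,
\begin{equation}\label{light}
(\zeta,\rho)\text{ is $(k+2)$-light if }\zeta\in[N/2,4N]\text{ and }|\zeta-\zeta_*|\leq\rho.
\end{equation}

Next, suppose that a gap $(\zeta_1,\zeta_2)$ contains a point $\zeta\in\Gamma$. Then $\Psi(t,\zeta)$ lies above the chord, which implies
\[
\frac\lambda2(\zeta-\zeta_1)(\zeta_2-\zeta)\leq\frac{(\zeta-\zeta_1)(\zeta_2-\zeta)}{\zeta_2-\zeta_1}\,\mu_t([\zeta_1,\zeta_2]).
\]
By \eqref{total}, all gaps therefore have length at most $N/8$.

\medskip
{\bf Step 2: The slope varies slowly.}
At the times when $(\zeta_1,\zeta_2)$ is a gap, $q$ equals the difference quotient of $\Psi$ over that gap. Two Lipschitz functions that agree on a set have the same derivative a.e.\ on that set. So, for a.e.\ $t$ and every gap,
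\[
\int_{\zeta_1}^{\zeta_2}|\partial_tq|\,d\zeta=\big|\partial_tU(t,\zeta_1)-\partial_tU(t,\zeta_2)\big|=2|\im\langle F(D)u,\cN(u)\rangle|,
\]
with $F$ as in Lemma \ref{lem:ramp}. We apply that lemma and sum over the gaps that meet $[3N/4,3N]$. Their endpoints lie in $(N/2,4N)$.

Let $Q=[n\rho,(n+1)\rho)$ contain such an endpoint. The sum of $\min\{\rho,\zeta_2-\zeta_1\}$ over the gaps with an endpoint in $Q$ is $\lesssim\min\{\rho,N\}\lesssim|Q\cap[N/2,4N]|$. Moreover $\Theta_\rho$ is constant on $Q$, and \eqref{light} applies on $Q\cap[N/2,4N]$. Therefore
\[
\int_{3N/4}^{3N}|\partial_tq|\,d\zeta\lap N\Lambda^{-1}+\int_{N/2}^{4N}\Theta^{(k+2)}\,d\zeta.
\]
Put $\Xi=|\partial_tq|+\Lambda^{-1}+\Theta^{(k+2)}$. Since $\Lambda^{-1}\lesssim m(N)$, we obtain
\begin{equation}\label{Xi}
\int_0^T\!\!\int_{3N/4}^{3N}\Xi\,d\zeta\,dt\lap Nm(N)Z_{k+2}\leq\lambda N^2Z_{k+2}.
\end{equation}
We now divide $[0,T]$ into the smallest possible number $n(r,j)$ of intervals $I$ with
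\begin{equation}\label{I}
\int_I\int_{|\zeta-rj|\leq5r}\Xi\,d\zeta\,dt\leq\frac{\lambda r^2}{10}.
\end{equation}
There are $O(N/r)$ windows $\{|\zeta-rj|\leq5r\}$, and they have bounded overlap. So \eqref{count} follows from \eqref{Xi}.

\medskip
{\bf Step 3: Choice of the path.}
We construct $\zeta_+$; the construction of $\zeta_-$ is the same. For $p\in\R$, let $\zeta(t,p)$ be the smallest minimizer of $\Psi(t,\zeta)-p\zeta$ on $\Gamma$. It is a contact point, and
\[
\zeta(t,p)=N/8+|\{\zeta:q(t,\zeta)<p\}|.
\]
We shall take $\zeta_+=\zeta(\cdot,p)$ for a suitable $p$. Then (b) follows from (a) and \eqref{contact}.

Let $(\zeta_0,r)$ be $k$-light at time $t_0\in I$, with $|\zeta_0-rj|\leq26Kr$. Let $e(\zeta)$ be $U(t_0,\zeta)$ minus its tangent line at $\zeta_0$. Lightness and \eqref{total} give
\[
0\leq e(\zeta)\leq C_0\lambda A^{-1}\max\{r,|\zeta-\zeta_0|\}^2\qquad\text{on }[N/8,8N].
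\]
Take $y\in[rj+3r,rj+4r]$ and $p=\lambda y-\partial_\zeta U(t_0,\zeta_0)$. These $p$ fill an interval $\mathcal P$ of length $\lambda r$. The point $\zeta=\zeta(t_0,p)$ minimizes $\frac\lambda2(\zeta-y)^2-e(\zeta)$ on $\Gamma$. Comparing it with the grid point nearest to $y$, we find
\[
(\zeta-y)^2\leq\delta^2+2C_0A^{-1}\big(|\zeta-y|+30Kr\big)^2.
\]
As $A$ is large and $\delta\leq r/\Lambda$, this yields
\begin{equation}\label{start}
|\zeta(t_0,p)-y|\leq r/10.
\end{equation}

Let $V=[rj+2r,rj+5r]$. The point of $V$ nearest to $\zeta(t,p)$ is
\[
\tilde\zeta(t,p)=rj+2r+|\{\zeta\in V:q(t,\zeta)<p\}|.
\]
Its variation on $I$ is at most $2\int_V\#\{t\in I:q(t,\zeta)=p\}\,d\zeta$. By the area formula and \eqref{I},
\[
\int_\R\Var_I\tilde\zeta(\cdot,p)\,dp\leq2\int_I\int_V|\partial_tq|\,d\zeta\,dt\leq\frac{\lambda r^2}5.
\]
So $\Var_I\tilde\zeta(\cdot,p)\leq r/2$ outside a set of $p$ of measure at most $2\lambda r/5$. For such $p\in\mathcal P$, \eqref{start} shows that $\tilde\zeta(\cdot,p)$ stays in the interior of $V$. Hence it equals $\zeta(\cdot,p)$. It takes values in $\delta\Z$, so it is a step function, and (a) holds.

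Finally, let $\zeta_*$ be a contact point in the interior of $V$. The measure of $\{p:\zeta(t,p)=\zeta_*\}$ is the jump of $q$ at $\zeta_*$. This jump is at most $\lambda\delta$, because the second difference of $\Psi_*$ at $\zeta_*$ with step $\delta$ is at most that of $\Psi$. By \eqref{light}, we have $\Theta(t,\zeta_*)=\Theta^{(k+2)}(t,\zeta)$ for $\zeta\in[\zeta_*,\zeta_*+\delta)$. Thus
\[
\int_I\int_{\{p\,:\,\zeta(t,p)\in\operatorname{int}V\}}\Theta(t,\zeta(t,p))\,dp\,dt\leq\lambda\int_I\int_V\Theta^{(k+2)}\,d\zeta\,dt\leq\frac{\lambda^2r^2}{10}.
\]
After removing a further set of $p$ of measure at most $\lambda r/10$, we have $\int_I\Theta(t,\zeta(t,p))\,dt\leq\lambda r$. Some $p\in\mathcal P$ remains. Since \eqref{I} also gives $|I|\Lambda^{-1}\leq\lambda r$, property (c) holds.
\end{proof}

\subsection{The interaction Morawetz estimate}
We call two boxes $(r,j)$ and $(r',j')$ \emph{separated} if $|rj-r'j'|\geq K\max\{r,r'\}$. Let $N\geq N'$ be their frequencies. Their relative velocity $\nu=|\omega'(rj)-\omega'(r'j')|$ satisfies
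\begin{equation}\label{nu}
\nu\geq C_a^{-1}\min\{|rj-r'j'|,N'\}\,N'^{\,a-2},\qquad rN^{a-2}+r'N'^{\,a-2}\leq C_aK^{-1}\nu,
\end{equation}
where $C_a$ denotes constants depending only on $a$. The second inequality follows from the first, since $r\leq2K^{-2}N$ and $r'\leq2K^{-2}N'$.

\begin{lemma}[Bilinear estimate for boxes]\label{lem:mor}
Consider two separated boxes, and let $\mathcal T\subset[0,T]$ be the set of times at which both are active. Then
\[
\int_{\mathcal T}B(u_{r,j},u_{r',j'})\,dt\lap\frac{\lambda_Nr\cdot\lambda_{N'}r'}{\nu}\,\big(n(r,j)+n(r',j')\big).
\]
\end{lemma}

\begin{proof}
The common refinement of the two partitions has at most $n(r,j)+n(r',j')$ intervals. Let $I$ be one of them that meets $\mathcal T$. Lemma \ref{lem:path} provides endpoints $\zeta_\pm$ and $\zeta'_\pm$ on $I$. Put
\[
f=\chi_{\zeta_-(t),\zeta_+(t)}(D)u,\qquad g=\chi_{\zeta'_-(t),\zeta'_+(t)}(D)u,\qquad g_z=g(\cdot+z),
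\]
and
\[
X=\sup_{z\in\R}\int_I\int_\R|f|^2|g_z|^2\,dx\,dt<\infty.
\]
Then $\int_IB(f,g_z)\,dt\lap X$ for every $z$. By (b), the mass hypotheses of Lemma \ref{lem:cut} hold with $m_1\sim\lambda_Nr$ and $m_2\sim\lambda_{N'}r'$, also when $f$ and $g$ are exchanged. Since $\lambda_N\lesssim N^{-1-a}\leq N^{a-2}$, \eqref{nu} gives $m_1+m_2\lesssim\nu$. By (a), we have $u_{r,j}=\phi_{r,j}(D)f$ and $u_{r',j'}=\phi_{r',j'}(D)g$. In view of \eqref{B}, it suffices to prove that
\begin{equation}\label{X}
\nu X\lap m_1m_2.
\end{equation}
Consider
\[
\mathcal Q(t)=\iint_{x>y}|f(t,x)|^2|g_z(t,y)|^2\,dx\,dy,\qquad0\leq\mathcal Q\leq m_1m_2.
\]

\medskip
{\bf Between jumps.}
While the cutoff $\chi$ defining $f$ is constant in time,
\[
\partial_t|f|^2+\partial_x\mathsf j_f=2\kappa\im\big(\bar f\,\chi(D)\cN(u)\big),
\]
where
\[
\mathsf j_f(x)=\frac1{2\pi}\iint e^{i(\xi-\xi')x}\,\frac{\omega(\xi)-\omega(\xi')}{\xi-\xi'}\,\hat f(\xi)\overline{\hat f(\xi')}\,d\xi\,d\xi'.
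\]
The spectrum of $f$ lies within $6r$ of $rj$. For $\xi,\xi'$ within $12r$ of $rj$, the difference quotient minus $\omega'(rj)$ has derivatives of order $l\leq4$ bounded by $C_ar^{1-l}N^{a-2}$. After a smooth cutoff, its kernel is therefore bounded by $C_arN^{a-2}\,W_r\otimes W_r$. Hence
\[
\big|\mathsf j_f-\omega'(rj)|f|^2\big|\leq C_arN^{a-2}\,W_r*|f|^2,
\]
and likewise for $g_z$. Now $\frac d{dt}\mathcal Q$ equals $\int(\mathsf j_f|g_z|^2-|f|^2\mathsf j_{g_z})\,dx$ plus two nonlinear terms. By \eqref{nu},
\[
\Big|\int_I\int\big(\mathsf j_f|g_z|^2-|f|^2\mathsf j_{g_z}\big)\Big|\geq\nu\int_I\int|f|^2|g_z|^2-C_aK^{-1}\nu X.
\]
We choose $K$ so that $C_aK^{-1}\leq\frac12$. By Lemma \ref{lem:cut}, property (c) and the Cauchy--Schwarz inequality, the time integrals of the nonlinear terms are
\[
\lap m_1m_2+\big(m_1m_2(m_1+m_2)X\big)^{1/2}\lesssim m_1m_2+(m_1m_2\,\nu X)^{1/2}.
\]

\medskip
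{\bf At jumps.}
By continuity of $t\mapsto\mu_t$, property (b) also holds for the one-sided limits of the endpoints. Simultaneous jumps are treated one after another. Suppose that an endpoint for $f$ jumps from $\zeta_*$ by a distance $\ell\geq\delta$, changing $f^-$ into $f^+$. Then $|f^+|^2-|f^-|^2=\re(\bar f_0F)$ with $f_0=f^+-f^-$ and $F=f^++f^-$. The spectrum of $f_0$ lies within $2\ell$ of $\zeta_*$.

Split $F=\sum_{n\geq0}F_n$ by sharp Fourier cutoffs, with $|\xi-\zeta_*|\leq4\ell$ for $n=0$ and $2^{n+1}\ell<|\xi-\zeta_*|\leq2^{n+2}\ell$ for $n\geq1$. There are $O(\log\Lambda)$ nonzero terms. By (b), we have $\|f_0\|_2\|F_0\|_2\lesssim\lambda_N\ell$. For $n\geq1$ and any $y$, again by (b),
\[
\Big|\int_y^\infty\bar f_0F_n\,dx\Big|\lesssim\frac{\|\hat f_0\|_1\|\hat F_n\|_1}{2^n\ell}\lesssim\frac{\lambda_N^{1/2}\ell\cdot\lambda_N^{1/2}2^n\ell}{2^n\ell}=\lambda_N\ell.
\]
So $\mathcal Q$ jumps by $\lap m_2\lambda_N\ell$. By (a), these jumps add up to $\lap m_1m_2$. The same holds for the jumps of $g$.

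\medskip
Integrating over $I$ and taking the supremum in $z$, we find $\frac12\nu X\lap m_1m_2+(m_1m_2\,\nu X)^{1/2}$. This implies \eqref{X}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bil}}
Let $\tau_1,\tau_2,N,M$ be as in the proposition, and put $\mathcal B=\int_0^TB(\tau_1(D)u,\tau_2(D)u)\,dt$. We claim that
\begin{equation}\label{top}
\mathcal B\lap m(N)\cdot\begin{cases}M^{1-a}&\text{always},\\1&\text{if }N\geq\Lambda,\\M^{1-2a}Z_{k+2}&\text{if }N_0\leq M\leq N\leq\Lambda.\end{cases}
\end{equation}
The first two bounds follow from $B(f,g)\lap\|f\|_2^2\|g\|_\infty^2$ and Bernstein's inequality. For the second, note that $Y^2/N\leq m(N)$ when $N\geq\Lambda\geq Y^{2/\eps}$.

For the third bound, cover the two supports by $O(1)$ boxes of scales $K^{-4}N$ and $K^{-4}M$. These boxes are active at all times. Each resulting pair is separated, with $\nu\gtrsim M^{a-1}$. So Lemma \ref{lem:mor} and \eqref{count} give $\mathcal B\lap m(N)m(M)M^{1-a}Z_{k+2}$, which proves the claim.

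Next we prove \eqref{rec}. Let $2^{-k}N_0\leq N\leq2^k\Lambda$ and $N\leq|\zeta|\leq2N$. We estimate the contribution of each scale to $Z_k$.

\medskip
{\bf Scales $\rho>N/(2K^2)$.}
The indices in $\Theta_\rho(t,\zeta)$ satisfy $|j|,|j'|\leq5K^2$ and $|j-j'|\geq K$. Decompose $u_{\rho,j}$ and $u_{\rho,j'}$ into Littlewood--Paley pieces. Their frequencies are at most $12K^2\rho$, and their spectra have distance at least $(K-2)\rho$. So \eqref{top} applies to each pair, and the larger frequency is comparable to $\rho$. Hence
\[
\int_0^T\Theta_\rho(t,\zeta)\,dt\lap m(\rho)\big(N_0+N_0^{1-2a}Z_{k+2}\big).
\]
As $m(\rho)\lesssim m(N)$, this is consistent with \eqref{rec}.

\medskip
{\bf Scales $r\leq N/(2K^2)$.}
If $(\zeta,r)$ is $k$-light, then every pair in $\Theta_r(t,\zeta)$ consists of two separated active boxes. Their frequencies belong to $\{N/2,N,2N\}$, and $\nu\gtrsim rN^{a-2}$. A given pair occurs for a set of $\zeta$ of measure $O(r)$, and each box belongs to $O(1)$ pairs. By Lemma \ref{lem:mor} and \eqref{count}, this scale contributes to $\iint\Theta^{(k)}\,d\zeta\,dt$ an amount
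\[
\lap r\cdot\frac{(\lambda_Nr)^2}{rN^{a-2}}\cdot\frac{N^2}{r^2}\,Z_{k+2}\lesssim m(N)^2N^{2-a}Z_{k+2}\leq Nm(N)\,N^{1-2a}Z_{k+2}.
\]
Since $N\gtrsim N_0$, summing over the $O(\log\Lambda)$ scales proves \eqref{rec}.

\medskip
Bernstein's inequality gives $\Theta_\rho\lap\rho$, so $Z_k\lap\Lambda^{16}$ by \eqref{m}. Choose $n$ with $n\eps^2(2a-1)>16$. Applying \eqref{rec} for $k=3,5,\dots,2n+1$, we obtain $Z_3\lap N_0$. Then \eqref{top} with $k=1$ yields
\[
\mathcal B\lap N_0\,m(N)M^{1-2a}\qquad\text{for all }M\leq N\leq\Lambda,
\]
where for $M<N_0$ we use the first line of \eqref{top}. By \eqref{B}, with bump functions equal to $1$ on the two spectra, the integral in the proposition is $\lap\mathcal B$. Given $N$, we take $\Lambda$ comparable to $(YN)^{2/\eps}$, with a large constant. This proves the proposition with $4\eps$ in place of $\eps$, which suffices. \qed

\subsection{The $H^{1/2}$ bound}
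We shall use the following splitting, here and in Appendix \ref{app:uniq}. For large dyadic $N$, put $u_{\rm lo}=\sum_{M\leq N/16}P_Mu$ and $u_{\rm hi}=u-u_{\rm lo}$. Since $P_N\cN(u_{\rm lo})=0$,
\begin{equation}\label{split}
P_N\cN(u)=P_N(G_1+G_2),\qquad|G_1|\lesssim|u_{\rm hi}||u_{\rm lo}|^2,\qquad|G_2|\lesssim|u_{\rm hi}|^3.
\end{equation}

\begin{lemma}[A-priori bound]\label{lem:half}
We have $\sup_{[0,T]}\|u(t)\|_{H^{1/2}}^2\leq2\|u(0)\|_{H^{1/2}}^2+C(s,R)$.
\end{lemma}

\begin{proof}
Let $Y$ be the maximum of the left side and a large constant. It suffices to show that $\|u(t)\|_{H^{1/2}}^2$ changes by $O(Y^{1-\gamma})$ for some $\gamma>0$. By \eqref{sym}, the change is a constant times
\[
\int_0^t\!\!\int_{\R^3}\mathfrak m(\xi)\,\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)}\,d\xi\,dt',\qquad\mathfrak m=|\xi_1|-|\xi_2|+|\xi_3|-|\xi_4|.
\]
The integral converges absolutely because $\sigma>\frac12$. Decompose each factor into Littlewood--Paley pieces. Let $N$ be the largest and $M$ the third largest of the four dyadic frequencies. The second largest is comparable to $N$. For each $N$ there are $O((\log2N)^3)$ terms, and each is $O(N^2)$. So the frequencies $N\leq Y^{1/4}$ contribute $O(Y^{3/4})$. It remains to bound each term with $N>Y^{1/4}$ by $CY$ times a negative power of $N$. Put $\theta=(2a-1)/4$.

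\medskip
{\bf Case $M\geq N^\theta$.}
Split each factor further with the symbols $\phi_{N/128,j}$. The symbol $\mathfrak m$ vanishes where $\xi_1,\dots,\xi_4$ have the same sign. Everywhere else, $2d(\xi)\geq\max_l|\xi_l|\geq N/2$. So in each nonzero term the four factors form two pairs, and the two spectra in each pair have distance at least $N/8$. Each pair contains a frequency comparable to $N$. In at least one pair, the smaller frequency is $\geq M$. We treat the four summands of $\mathfrak m$ separately. By the Cauchy--Schwarz inequality and Proposition \ref{prop:bil}, the term is
\[
\lesssim N\cdot(YN)^\eps\,\frac YN\,M^{-2\theta}\leq YN^{5\eps-2\theta^2}.
\]
We take $\eps=\theta^2/5$.

\medskip
{\bf Case $M<N^\theta$.}
We estimate the Fourier transforms of the two high factors in $L^2$ and those of the two low factors in $L^1$. If the indices of the high factors have opposite parity, then $|\mathfrak m|\lesssim M$, and the term is $O(M^2Y/N)$.

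If they have the same parity, then $\Omega=\sum_l(-1)^{l+1}\omega(\xi_l)$ satisfies $|\Omega|\gtrsim N^a$. Write $\hat u=e^{-it\omega}w$, so that $|\partial_tw|=|\widehat{\cN(u)}|$. We integrate $e^{-it\Omega}$ by parts in time, which replaces $\mathfrak m$ by $\mathfrak m/\Omega=O(N^{1-a})$. For a high frequency $N'\sim N$, \eqref{split} and \eqref{RY} give
\[
\|P_{N'}\cN(u)\|_2\lesssim\|u_{\rm hi}\|_2\big(\|u_{\rm lo}\|_\infty^2+N^{1/2}\|u_{\rm hi}\|_4^2\big)\lesssim(Y/N)^{1/2}N^{1-a}.
\]
For a low frequency $M'\leq M$, we have $\|P_{M'}\cN(u)\|_2\lesssim M^{1/2}\|u\|_3^3\lesssim M^{1/2}$. So the boundary terms and the four integral terms are all
\[
\lesssim N^{1-a}\cdot\frac YN\,N^{1-a}\cdot M^2=YN^{-4\theta}M^2\leq YN^{-2\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Since $H^\sigma$ is an algebra, local existence, uniqueness and the conservation laws are standard, and $\|u(t)\|_{H^\sigma}\to\infty$ if $T^*<\infty$. Suppose that $T^*<\infty$ and that $u$ is bounded in $H^s$. By Lemma \ref{lem:half}, $u$ is bounded in $H^{1/2}$ on $[0,T^*)$. By Lemma \ref{lem:str}, it belongs to $L^4([0,T^*);L^\infty)$. The estimate $\|\cN(u)\|_{H^\sigma}\lesssim\|u\|_\infty^2\|u\|_{H^\sigma}$ and Gronwall's inequality now bound $u$ in $H^\sigma$, a contradiction. The last assertion follows from \eqref{apriori}.
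\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsubsection*{\bf Band-limited form of the lattice equation}
Let $\Pi_h$ be the Fourier projection onto $[-\pi/h,\pi/h]$. For a square-summable lattice function $g$, let $S_hg$ be the unique function in the range of $\Pi_h$ that agrees with $g$ on $h\Z$. As in \cite{BF}, Poisson summation shows that $w_h=S_hu_h$ solves
\begin{equation}\label{wh}
i\partial_tw_h=\omega_h(D)w_h+\kappa\cN_h(w_h),
\end{equation}
where
\[
\omega_h(\xi)=\frac2{\beta(h)}\sum_{n\geq1}J_n\big(1-\cos(nh\xi)\big),\qquad\cN_h(w)=\Pi_h\Big[\Big(1+2\cos\frac{2\pi x}h\Big)\cN(w)\Big].
\]
The conserved quantities are $\|w_h\|_2$ and
\[
\cE_h(w_h)=\frac12\int\omega_h|\hat w_h|^2\,d\xi+\frac\kappa4\int\Big(1+2\cos\frac{2\pi x}h\Big)|w_h|^4\,dx.
\]
The last integral equals $h\sum_m|u_h(x_m)|^4$. By \eqref{c}, $\omega_h(\xi)\to c|\xi|^{2\alpha}$ pointwise. If $s<1$, then \eqref{c} and $J_1>0$ also give
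\begin{equation}\label{equiv}
C^{-1}|\xi|^{2s}\leq\omega_h(\xi)\leq C|\xi|^{2s}\qquad\text{for }|\xi|\leq\pi/h.
\end{equation}

The discrete Sobolev norm of $g$ used in \cite{KLS} equals $\|S_hg\|_{H^\sigma}$. So Lemmas 3.6--3.8 of \cite{KLS} give, for $0<\sigma\leq1$ and uniformly in $h$,
\[
\|S_hf_h\|_{H^\sigma}\leq C\|f\|_{H^\sigma},\qquad\|p_hg\|_{H^\sigma}\leq C\|S_hg\|_{H^\sigma},
\]
and $p_hf_h\to f$ in $H^1$ for $f\in H^1$. If $f$ has compact spectrum and $h$ is small, then $\widehat{S_hf_h}=\frac{e^{ih\xi}-1}{ih\xi}\hat f$. By density, $S_hf_h\to f$ and $p_hf_h\to f$ in $H^\sigma$, uniformly for $f$ in compact subsets of $H^\sigma$. In particular, $w_h(0)\to v$ in $H^\alpha$. Moreover,
\[
\|p_hu_h-f\|_{H^\sigma}\leq C\|w_h-S_hf_h\|_{H^\sigma}+\|p_hf_h-f\|_{H^\sigma}.
\]
Hence, if $w_h\to u$ in $C^0([0,T];H^\sigma)$, then $p_hu_h\to u$ in the same space. It therefore suffices to study $w_h$.

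\subsubsection*{\bf The case $s>\frac12$}
By \cite[Proposition 2.1]{KLS}, \eqref{NLS} has a global solution $u\in C^0([0,\infty);H^\alpha)$, and it conserves energy. It is the only weak solution, by Lemma \ref{lem:uniq}. We have
\[
\|\Pi_h(e^{\pm2\pi ix/h}F)\|_{H^\alpha}\leq\|(1-\Pi_h)F\|_{H^\alpha}.
\]
So the maps $\cN_h$ are Lipschitz on bounded subsets of the algebra $H^\alpha$, uniformly in $h$, and $\cN_h(u)\to\cN(u)$ in $C^0([0,T];H^\alpha)$. By dominated convergence, the unitary groups $e^{-it\omega_h(D)}$ converge strongly on $H^\alpha$ to $e^{-itc(-\Delta)^\alpha}$, uniformly for $|t|\leq T$. Duhamel's formula now gives
\[
\|w_h(t)-u(t)\|_{H^\alpha}\leq o(1)+C\int_0^t\|w_h-u\|_{H^\alpha}\,dt'
\]
as long as the left side has stayed below $1$. Gronwall's inequality proves \eqref{conv}.

\subsubsection*{\bf Compactness for $\frac14<s\leq\frac12$}
Let $v\in H^s$, with $\|v\|_{H^s}\leq\eps_1$ if $\kappa=-1$. By \eqref{equiv} and the conservation laws, $w_h$ satisfies \eqref{apriori} uniformly in $h$, after decreasing $\eps_1$ if necessary. By \eqref{wh}, $\partial_tw_h$ is then bounded in $H^{-s}$.

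Let $h_n\to0$ and write $w_n=w_{h_n}$. By the Arzel\`a--Ascoli theorem, there are a subsequence and a bounded, weakly continuous $u:[0,\infty)\to H^s$ such that
\[
w_n(t_n)\weakto u(t)\quad\text{in $H^s$ whenever }t_n\to t.
\]
By Rellich's theorem the convergence is strong in $L^4_{\rm loc}$. So $\varphi\cN(w_n(t))\to\varphi\cN(u(t))$ in $L^1$ for every Schwartz function $\varphi$. We test \eqref{wh} against Schwartz functions with compact spectrum. The cosine term tends to zero by the Riemann--Lebesgue lemma. Hence $u$ is a weak solution with datum $v$.

It follows that $\|u(t)\|_2=\|v\|_2=\lim\|w_n(t_n)\|_2$, and so $w_n(t_n)\to u(t)$ in $L^2$. By interpolation, $w_n\to u$ in $C^0([0,T];H^\sigma)$ for all $\sigma<s$, and in particular in $C^0([0,T];L^4)$. Since $\cE_{h_n}(w_n(0))\to\cE(v)$, conservation of $\cE_{h_n}$ yields
\begin{equation}\label{kinetic}
\frac12\big\|\omega_{h_n}^{1/2}\hat w_n(t_n)\big\|_2^2\to\cE(v)-\frac\kappa4\|u(t)\|_4^4.
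\end{equation}
On the other hand,
\begin{equation}\label{weak}
\omega_{h_n}^{1/2}\hat w_n(t_n)\weakto c^{1/2}|\xi|^s\hat u(t)\quad\text{in }L^2.
\end{equation}
By lower semicontinuity of the norm, $u$ is admissible. This proves the last assertion of the theorem.

\subsubsection*{\bf Strong convergence}
Suppose that this limit $u$ conserves energy. Then $\|u(t)\|_{H^s}$ is continuous, so $u\in C^0([0,\infty);H^s)$. By \eqref{kinetic}, the convergence in \eqref{weak} is strong. By \eqref{equiv}, the tails $\int_{|\xi|>L}|\xi|^{2s}|\hat w_n(t_n)|^2$ then tend to zero as $L\to\infty$, uniformly in $n$. Hence $w_n(t_n)\to u(t)$ in $H^s$ whenever $t_n\to t$. This means that $w_n\to u$ in $C^0([0,T];H^s)$.

It thus remains to show that, for $v\in\cG$, the admissible solution is unique and conserves energy.

\subsubsection*{\bf The case $\frac13<s\leq\frac12$}
Let $v\in\cO$. Uniqueness is Lemma \ref{lem:uniq}. If $\kappa=-1$, we choose $\eps_0$ so small that \eqref{apriori} implies $\|u(t)\|_{H^s}\leq\eps_1$. Fix $t_0>0$. The function $\overline{u(t_0-t)}$ is a weak solution on $[0,t_0]$. By uniqueness, it agrees with the admissible solution constructed above from the datum $\overline{u(t_0)}$. Hence $\cE(v)\leq\cE(u(t_0))\leq\cE(v)$.

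\subsubsection*{\bf The case $\frac14<s\leq\frac13$}
We use a Baire category argument of the kind that Lions \cite{Li} used for the Euler equations. Let $v_0\in\cO\cap H^{3s}$. Since $3s>\frac12$, Theorem \ref{thm:reg} gives a solution $u_0\in C^0([0,\infty);H^{3s})$ with datum $v_0$. Let $n\geq1$. By Lemma \ref{lem:stab} and \eqref{apriori}, there is an open $H^s$-ball $\mathcal U(v_0,n)\subset\cO$ around $v_0$ such that every admissible solution $u$ with datum in this ball satisfies
\[
\sup_{0\leq t\leq n}\|u(t)-u_0(t)\|_{H^s}\leq1/n.
\]
Define
\[
\cG=\bigcap_{n\geq1}\ \bigcup_{v_0\in\cO\cap H^{3s}}\mathcal U(v_0,n).
\]
This is a $G_\delta$ set. It contains $\cO\cap H^{3s}$, so it is dense in $\cO$. If $v\in\cG$, then one and the same sequence of $H^{3s}$ solutions converges in $H^s$, locally uniformly in time, to every admissible solution with datum $v$. So that solution is unique and conserves energy. This completes the proof of Theorem \ref{thm:main}. \hfill$\blacksquare$

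\begin{appendix}

\section{Strichartz Bounds and Uniqueness of Weak Solutions}\label{app:uniq}

The next proof uses Strichartz estimates on frequency-dependent time intervals, in the manner of \cite{BGT}.

\begin{lemma}\label{lem:str}
Let $\frac14<s<\frac12$, $\gamma:=\frac{1-s}2<\sigma\leq\frac12$ and $T\leq1$. Every weak solution $u\in L^\infty([0,T];H^\sigma)$ satisfies $\|u\|_{L^4_tL^\infty_x}\leq C(\|u\|_{L^\infty_tH^\sigma_x})$.
\end{lemma}

\begin{proof}
For $N\geq2$, van der Corput's lemma gives
\[
\|e^{-itc(-\Delta)^s}P_N\|_{L^1\to L^\infty}\lesssim N^{2\gamma}|t|^{-1/2}.
\]
We combine Duhamel's formula and \eqref{split} with the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality. For large $N$ and any interval $I\subset[0,T]$, this yields
\begin{equation}\label{str}
\|P_Nu\|_{L^4_IL^\infty}\lesssim N^{\gamma-\sigma}\big(1+\|u_{\rm lo}\|_{L^2_IL^\infty}^2\big)+N^{2\gamma}\|u_{\rm hi}\|_{L^4_IL^3}^3.
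\end{equation}

Let $y_N=\|P_Nu\|_{L^4_tL^\infty_x}$. Suppose that $y_N\lesssim N^\vartheta$ for all $N$, with some $\vartheta\in(0,\frac14]$. By Bernstein's inequality this holds for $\vartheta=\frac14$. Interpolation with $L^\infty_tL^2_x$ gives $\|P_Mu\|_{L^{12}_tL^3_x}^3\lesssim M^{\vartheta-2\sigma}$, and hence $\|u_{\rm hi}\|_{L^4_tL^3_x}^3\lesssim N^{\vartheta-2\sigma}$. We can also divide $[0,T]$ into $O(N^{2\vartheta})$ intervals on which $\|u_{\rm lo}\|_{L^2_IL^\infty}\leq1$. Summing the fourth powers of \eqref{str}, we find
\[
y_N\lesssim N^{\vartheta/2-(\sigma-\gamma)}+N^{\vartheta-2(\sigma-\gamma)}\lesssim N^{\vartheta-(\sigma-\gamma)}.
\]
After finitely many steps the exponent is negative, and then $\sum_Ny_N\leq C$.
\end{proof}

\begin{lemma}\label{lem:uniq}
If $s>\frac13$, then a weak solution is determined by its initial datum.
\end{lemma}

\begin{proof}
For two weak solutions with the same datum, $y=\|u-\tilde u\|_2^2$ satisfies $y(0)=0$ and
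\[
y'\lesssim\int(|u|+|\tilde u|)^2|u-\tilde u|^2\,dx.
\]
If $s\neq\frac12$, both solutions lie in $L^2_tL^\infty_x$ locally in time. This follows from Sobolev embedding for $s>\frac12$, and from Lemma \ref{lem:str} with $\sigma=s$ for $s<\frac12$. So Gronwall's inequality applies.

If $s=\frac12$, we use Yudovich's argument, as in \cite{GG}. From H\"older's inequality and $\|f\|_q\leq C\sqrt q\,\|f\|_{H^{1/2}}$ we get $y'\leq Cq\,y^{1-1/q}$ for all $q\geq2$. Thus $y(t)\leq(Ct)^q$. Letting $q\to\infty$ shows that $y=0$ on $[0,1/C)$, and we iterate.
\end{proof}

\section{Weak--Strong Stability}

We use the relative energy method; compare \cite{St}.

\begin{lemma}\label{lem:stab}
Let $\frac14<s<\frac12$. Let $u\in C^0([0,T];H^{3s})$ be a solution, and let $\tilde u$ be an admissible solution, possibly with another datum. Then
\[
\sup_{0\leq t\leq T}\|\tilde u(t)-u(t)\|_{H^s}\leq C\|\tilde u(0)-u(0)\|_{H^s},
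\]
where $C$ depends only on $s$, $c$, $T$, $u$ and a bound for $\|\tilde u\|_{L^\infty_tH^s_x}$.
\end{lemma}

\begin{proof}
Let $z=\tilde u-u$ and $(f,g)=\re\langle f,g\rangle$. The equation reads $i\partial_tu=\cE'(u)$. We have $\cE'(u)\in C^0_tH^s\cap C^1_tH^{-s}$ and $z\in L^\infty_tH^s\cap W^{1,\infty}_tH^{-s}$. Hence
\[
\mathcal R(t)=\cE(\tilde u(0))-\cE(u(0))-\big(\cE'(u(t)),z(t)\big)
\]
is Lipschitz, and the product rule applies. Using $i\partial_tz=\cE'(\tilde u)-\cE'(u)$ and the symmetry of $\cE''(u)$, we get
\[
\mathcal R'=\big(\partial_tu,\ \cE'(\tilde u)-\cE'(u)-\cE''(u)z\big)=\kappa\big(\partial_tu,\ \bar uz^2+2u|z|^2+|z|^2z\big).
\]
The functions $\partial_tu$, $u$ and $z$ are bounded in $H^s\subset L^4$. Therefore
\[
|\mathcal R'|+\Big|\frac d{dt}\|z\|_2^2\Big|\leq C\|z\|_4^2.
\]
Since $\tilde u$ is admissible and $u$ conserves energy,
\[
\mathcal R\geq\cE(\tilde u)-\cE(u)-(\cE'(u),z)\geq\frac c2\|(-\Delta)^{s/2}z\|_2^2-C\|z\|_4^2.
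\]
Because $s>\frac14$, we have $\|z\|_4^2\leq\eta\|z\|_{H^s}^2+C_\eta\|z\|_2^2$ for every $\eta>0$. So for large $C_1$ the function $y=\mathcal R+C_1\|z\|_2^2$ satisfies $\|z\|_{H^s}^2\leq Cy$ and $y'\leq Cy$. Also $y(0)\leq C\|z(0)\|_{H^s}^2$. Gronwall's inequality finishes the proof.
\end{proof}

\end{appendix}

\end{document}
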